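\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\title[Wigner--Poisson Statistics in Class D]{Switching parity while preserving symmetry: Wigner--Poisson statistics of level crossings in class D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the zero-energy level crossings of a parameter dependent random Hamiltonian in Cartan class D. Each crossing is a topological transition at which the ground state switches its fermion parity. In 2013 Beenakker et al.\ concluded from simulations that the spacings between these transitions follow a universal law with linear repulsion and an exponential tail. We prove this Wigner--Poisson law for their Josephson junction ensemble on $SO(2n)$ and for pencils of Gaussian antisymmetric Hermitian matrices. The two models turn out to have identical crossing statistics at every $n$. The limiting slope at small spacings is $\pi^3/12$, which rules out both the semi-Poisson law and the law of the real Ginibre ensemble. The tail is bounded above and below by exponentials, uniformly in $n$, and for even $n$ the probability of no transition at all is $e^{-\Theta(\sqrt n)}$. In the microscopic limit the crossings converge to the real zeros of an explicit random Pfaffian series, for every perturbation of large effective rank. The proofs need no joint density of the crossings. They rest on an exact recursion for the topologically protected zero mode in odd dimension.
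\end{abstract}

\maketitle

\section{Introduction}

Random matrix theory describes the spectrum of a chaotic quantum system, and also how this spectrum moves when an external parameter is varied \cite{SA}. In a superconductor the motion can change the topology of the ground state. Without time-reversal and spin-rotation symmetry, that is in Cartan class D \cite{AZ}, the Hamiltonian is $iH$ with $H$ real antisymmetric. The sign of $\Pf H$ is the fermion parity of the ground state \cite{Kitaev}, and it flips whenever a pair of levels crosses zero energy. We refer to \cite{Review} for a review.

With Majorana modes in mind, Akemann, Kieburg, Mielke and Vidal \cite{AKMV} solved the transition from the chiral Gaussian orthogonal ensemble (class BDI) to the Gaussian ensemble of antisymmetric Hermitian matrices (GAOE). They obtained all eigenvalue correlations at a fixed value of the parameter, and stressed that the number $\nu=0,1$ of zero modes is preserved. The present work concerns the invariant that is not preserved. We ask how the parity switches of a matrix with $\nu=0$ are distributed along the parameter axis.

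This question was raised by Beenakker, Edge, Dahlhaus, Pikulin, Mi and Wimmer \cite{BEDPMW} for a chaotic Josephson junction with $n$ modes. They identified the switches with the real eigenvalues of a skew-Hamiltonian random matrix, and conjectured that their mean number is asymptotically $\sqrt{4n/\pi}$ in the circular real ensemble. Their main finding was numerical. The spacing distribution appeared to be universal, to vanish linearly at the origin like Wigner's law, and to decay exponentially like Poisson's. They fitted it by the semi-Poisson density $4se^{-2s}$. Related simulations exist for Majorana billiards \cite{PBA}. The same two asymptotic regimes were seen for large Gaussian matrices in \cite{XKLOS}, where the symmetry class is called AI$+\eta_-$.

Let us recall what is known analytically. At the chiral end of the transition in \cite{AKMV} the Pfaffian reduces to a determinant, and the crossings are the real eigenvalues of the real Ginibre or spherical ensemble \cite{EKS}. These form Pfaffian point processes \cite{FN,FM} related to annihilating Brownian motions \cite{TZ}. This structure yields the exponential tail \cite{For15} and the probability of no real eigenvalue \cite{KPTTZ,For25}. No such structure is known in class D. The Harish-Chandra integral used in \cite{AKMV} gives the joint spectrum at two parameter values, but the dependence on the parameter is not Markovian. For the complex counterpart of skew-Hamiltonian matrices the joint density was found recently \cite{XCR}, and it contains irreducible many-body interactions. To our knowledge, neither an upper nor a lower exponential bound has been proved in class D.

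Our approach uses the case $\nu=1$ to control the case $\nu=0$. After one row and column are deleted, the matrix has a protected zero mode. Given this mode, the Pfaffian is a Gaussian process. The mode obeys an exact recursion, which makes the covariance of the process triangular at any prescribed points, and this leads to the upper bound. For the lower bound we map the model to a weighted chiral ensemble, in which real zeros can be exchanged for complex conjugate pairs at bounded cost per zero.

Several tools are borrowed. We use the symplectic reduction of \cite{VL} in the probabilistic manner of \cite{DE}, and the partial Schur decomposition of \cite{EKS,Edelman}. Averaging particle positions over discs is a known device for Coulomb gases \cite{Thoma}. The comparison of products of linear forms with their Gaussian moments is familiar from the polarisation problem \cite{Frenkel}.

The models and results are stated in Section~\ref{sec:main}. Section~\ref{sec:equiv} derives the recursion and the equivalence of three matrix models. Small and large spacings are treated in Sections~\ref{sec:small} and~\ref{sec:large}, and the microscopic limit in Section~\ref{sec:limit}. We conclude in Section~\ref{sec:conc}. Auxiliary estimates are collected in three appendices.

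\section{Class D Ensembles and Main Results}\label{sec:main}

\subsection{Gaussian Pencil and Josephson Junction}

We call a real vector, rectangular matrix or antisymmetric matrix \emph{standard} if its free entries are independent $N(0,1)$ variables. A \emph{Gaussian pencil} is a family $M_0\cos\theta+M_1\sin\theta$ with $M_0,M_1$ independent and standard. Its law is invariant under shifts of $\theta$. The first model is
\begin{equation}\label{fn}
f_n(\theta)=\Pf\,(A\cos\theta+B\sin\theta),
\end{equation}
where $A,B$ are independent standard antisymmetric matrices of size $2n$. Thus $iA$ and $iB$ belong to the GAOE. Almost surely $f_n$ has $n$ distinct zeros in $\CC/\pi\Z$. The real ones are the \emph{crossings}.

The second model is the ensemble called skew-CRE in \cite{BEDPMW}. Let $O$ be Haar distributed on $SO(2n)$. By \cite[Eq.~(6)]{BEDPMW}, the junction has a crossing at phase difference $2\theta$ if and only if
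\begin{equation}\label{jj}
\Pf\,(A_O\cos\theta+J\sin\theta)=0,\qquad A_O=\frac{1-O}{1+O},\qquad J=\begin{pmatrix}0&1_n\\-1_n&0\end{pmatrix}.
\end{equation}

\begin{theorem}\label{thm:equiv}
For every $n$, the zeros of \eqref{fn} and the solutions of \eqref{jj} have the same law in $\CC/\pi\Z$. The mean number of crossings per period is
\begin{equation}\label{mean}
\bar N_n=\frac{(2n-1)!!}{(2n-2)!!}\sim\sqrt{\frac{4n}{\pi}}.
\end{equation}
\end{theorem}

For $n=2,\dots,5$ this gives $3/2$, $15/8$, $35/16$ and $315/128$. The simulated values in \cite[Table~II]{BEDPMW} are $1.50$, $1.88$, $2.19$ and $2.46$.

\subsection{Wigner--Poisson Law}

We measure distances in units of the mean spacing $\delta_n=\pi/\bar N_n$. Let $E_n(s)$ be the probability that $[0,s\delta_n]$ contains no crossing. Let $F_n(s)$ be the cumulative spacing distribution, that is, the Palm probability that a crossing at $0$ is followed by another one in $(0,s\delta_n]$. The Palm--Khinchin formula \cite{DVJ} relates the two functions,
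\begin{equation}\label{PK}
E_n(s)-E_n(s')=\int_s^{s'}(1-F_n(u))\,du .
\end{equation}
Our main result is the following.

\begin{theorem}\label{thm:WP}
There are constants $c,C,n_0>0$ such that for both models, all $n\ge n_0$ and all $0\le s\le c\sqrt n$,
\begin{gather}
\Big|F_n(s)-\frac{\kappa_n}{2}s^2\Big|\le Cs^3,\qquad \kappa_n=\frac{n-1}{3}\,\delta_n^2\ \longrightarrow\ \frac{\pi^3}{12},\label{small}\\
c\,e^{-Cs}\le E_n(s)\le Ce^{-cs},\qquad c\,e^{-Cs}\le 1-F_n(s)\le Ce^{-cs}.\label{large}
\end{gather}
For even $n\ge n_0$, the probability that there is no crossing at all lies between $e^{-C\sqrt n}$ and $e^{-c\sqrt n}$.
\end{theorem}

The slope of the semi-Poisson law is $4$, and that of the real Ginibre ensemble is $\pi$ \cite{FN,For15}. Since $\pi^3/12\approx2.58$, neither law is exact in class D. In particular, the two symmetry classes connected in \cite{AKMV} have different crossing statistics, although the simulated curves are close \cite{XKLOS}.

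\subsection{Universal Microscopic Limit}

We write $\pm ia_j$, with $0\le a_1\le\dots\le a_n$, for the eigenvalues of an antisymmetric matrix $A$. For standard $A$ the following facts are classical \cite[Chapter~13]{Mehta}. The $a_j$ have joint density proportional to $\prod_{i<j}(a_i^2-a_j^2)^2\prod_je^{-a_j^2/2}$, so they form a determinantal process built from the even Hermite functions. Their density is at most $C\sqrt n$. By Hadamard's inequality their $k$-point function is then at most $(C\sqrt n)^k$. The points $\sqrt{2n}\,a_j$ converge to the determinantal process $0<\lambda_1<\lambda_2<\dots$ with kernel
\[
\frac{\sin(x-y)}{\pi(x-y)}+\frac{\sin(x+y)}{\pi(x+y)} .
\]

For a finite set $S$ of positive integers, let $B_S$ be the principal submatrix of $B$ with indices $\{2j-1,2j:j\in S\}$. With $\tau_2$ the second Pauli matrix and $\Pf B_\emptyset=1$, we have
\begin{equation}\label{expand}
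\frac{\Pf(A+tB)}{\Pf A}=\sum_S t^{|S|}\frac{\Pf B_S}{\prod_{j\in S}a_j}\qquad\text{for }A=\bigoplus_j a_j\,i\tau_2 .
\end{equation}
Let $G$ be an infinite standard antisymmetric matrix, independent of $(\lambda_j)$, and define
\begin{equation}\label{Phi}
\Phi(z)=\lim_{K\to\infty}\sum_{S\subset\{1,\dots,K\}}z^{|S|}\frac{\Pf G_S}{\prod_{j\in S}\lambda_j}.
\end{equation}

\begin{theorem}\label{thm:univ}
The limit \eqref{Phi} exists in probability, locally uniformly in $z\in\CC$. The real zeros of $\Phi$ are simple and form a stationary process of density $\sqrt{2/\pi^3}$. In units of the mean spacing, this process satisfies \eqref{small} and \eqref{large} for all $s\ge0$, with slope $\pi^3/12$.

Let $A_n,B_n$ be independent real antisymmetric matrices of size $2n$, at least one of which is invariant in law under conjugation by $O(2n)$. Assume that
\begin{itemize}
\item[(i)] $\Tr B_n^TB_n/(4n^2)\to1$ and $\|B_n\|/n\to0$ in probability;
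\item[(ii)] for some constants $\varepsilon_n>0$, the sequence $(\varepsilon_n/a_j(A_n))_{j\le n}$, padded with zeros, converges in law in $\ell^2$ to $(1/\lambda_j)_j$.
\end{itemize}
Then $\Pf(A_n+\varepsilon_nzB_n)/\Pf A_n$ converges in law to $\Phi(z)$, locally uniformly, and its real zeros converge in law to those of $\Phi$. Standard matrices $A_n$ satisfy {\rm(ii)} with $\varepsilon_n=(2n)^{-1/2}$.
\end{theorem}

Apart from a normalisation, (i) only asks that no single singular value carries a finite fraction of $\Tr B_n^TB_n$. The perturbation may be deterministic, sparse or banded. The theorem covers \eqref{fn}, and hence \eqref{jj}. With $B_n=\sqrt{2n}\,J$ it covers the centre of the spectrum of the Gaussian skew-Hamiltonian ensemble in \cite{BEDPMW,XKLOS}. It also covers chiral Gaussian $B_n$, the direction in which the ensemble of \cite{AKMV} leaves the GAOE.

From now on $c,C$ are positive absolute constants that may change from line to line, and a dot denotes $d/d\theta$. To \emph{weight} a law by a function means to multiply by it and renormalise. We write $\chi_k$ for the law of the length of a standard vector in $\R^k$.

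\section{Equivalent Representations}\label{sec:equiv}

\subsection{Recursion for the Protected Zero Mode}

Let $H$ be an antisymmetric Gaussian pencil of odd size $2n-1$. Define the vector $w_n(\theta)$ by
\[
\Pf\begin{pmatrix}0&g^T\\-g&H(\theta)\end{pmatrix}=g\cdot w_n(\theta)\qquad\text{for all }g .
\]
Then $Hw_n=0$ and $w_1=1$. With an independent Gaussian pencil of vectors $g$ we have, in law,
\begin{equation}\label{cond}
f_n(\theta)=g(\theta)\cdot w_n(\theta).
\end{equation}
Given $w_n$, this is a centred Gaussian process with covariance $\cos(\theta-\theta')\,w_n(\theta)\cdot w_n(\theta')$. Only these scalar products matter, so we identify two curves when their scalar products agree.

\begin{lemma}\label{lem:rec}
Fix $\theta_0\in\R$ and $n\ge2$. Let $w_{n-1}$, a Gaussian pencil of vectors $\gamma$, and $\rho\sim\chi_{2n-2}$ be independent, and put $\eta=\gamma\cdot w_{n-1}$. After weighting by $\eta(\theta_0)^2$, the curve
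\begin{equation}\label{rec}
\big(\eta(\theta),\ \rho\sin(\theta-\theta_0)\,w_{n-1}(\theta)\big)
\end{equation}
has the law of $w_n$.
\end{lemma}

\begin{proof}
The matrices $H(\theta_0)$ and $\dot H(\theta_0)$ are independent and standard. Rotate the null vector of the first one to $e_1$, so that $H(\theta_0)=0\oplus Z$. An infinitesimal displacement $\delta$ of the null vector changes the first column by $-Z\delta$. The Jacobian is therefore proportional to $\det Z$.

Next, rotate the remaining coordinates so that $\dot H(\theta_0)e_1=-\rho e_2$. Then $\rho\sim\chi_{2n-2}$, and the law of the other entries is unchanged. With $\sigma=\sin(\theta-\theta_0)$,
\[
H=\begin{pmatrix}0&\rho\sigma&0\\-\rho\sigma&0&\gamma^T\\0&-\gamma&H'\end{pmatrix},
\]
where $\gamma,H'$ are Gaussian pencils, weighted by $\det Z=\eta(\theta_0)^2$. The first component of $w_n$ is $\eta$, and $Hw_n=0$ then gives $w_n=(\eta,0,\rho\sigma w_{n-1})$.
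\end{proof}

\subsection{Equivalence with a Weighted Chiral Model}

Let $X$ be an $n\times n$ Gaussian pencil and $v\in\R^n$ an independent standard vector. Put $w=\adj(X)v$, where $\adj$ is the adjugate, and
\begin{equation}\label{D}
\D(X,v)=\frac{|\det[w(z_1),\dots,w(z_n)]|}{\prod_{i<j}|\sin(z_i-z_j)|}.
\end{equation}
By Vandermonde's formula, $\D$ does not depend on $z_1,\dots,z_n\in\CC$. It is the absolute determinant of the coefficients of $w$ in the basis $\cos^k\theta\,\sin^{n-1-k}\theta$.

\begin{proposition}\label{prop:chiral}
After weighting by $\D$, the zeros of $\det X$ have the law of the zeros of $f_n$.
\end{proposition}

\begin{proof}
The weight is homogeneous in $v$ and invariant under $(X,v)\mapsto(UXV^T,Uv)$ for orthogonal $U,V$. We may thus take $v=e_1$. Then $w$ is the cofactor vector of the last $n-1$ rows $Y$ of $X$. Moreover $\det X=g\cdot w$, where the first row $g$ remains an independent Gaussian pencil. By \eqref{cond} and induction, it suffices to show that $w$ obeys Lemma~\ref{lem:rec}.

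Rotate the columns so that $Y(\theta_0)=(0,Z)$, with Jacobian $|\det Z|$. Then rotate the rows to obtain
\[
Y=\begin{pmatrix}-\rho\sigma&\gamma^T\\0&Y'\end{pmatrix},\qquad \rho\sim\chi_{n-1}.
\]
Let $w'$ and $\D'$ belong to $Y'$, and put $\eta=\gamma\cdot w'$. Then $w=\pm(\eta,\rho\sigma w')$ and $|\det Z|=|\eta(\theta_0)|$. The choice $z_1=\theta_0$ in \eqref{D} gives $\D=|\eta(\theta_0)|\rho^{n-1}\D'$. The total weight is $\eta(\theta_0)^2\rho^{n-1}\D'$, and the factor $\rho^{n-1}$ turns $\chi_{n-1}$ into $\chi_{2n-2}$.
\end{proof}

\subsection{Equivalence with the Josephson Junction}

We show that the weighted chiral model and \eqref{jj} both reduce to $\det(T\cos\theta+\sin\theta)=0$, where $T$ is a real $n\times n$ matrix with density proportional to
\begin{equation}\label{Tdens}
\mathcal K(T)\,\det(1+TT^T)^{-(3n-1)/2},\qquad \mathcal K(T)=|\det[e_1,Te_1,\dots,T^{n-1}e_1]| .
\end{equation}

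In the chiral model take $v=e_1$ and write $X=(T\cos\theta+\sin\theta)h$. The Jacobian is $|\det h|^n$. The coefficient of $\cos^k\theta\sin^{n-1-k}\theta$ in $\adj(T\cos\theta+\sin\theta)$ is a polynomial in $T$ with leading term $(-T)^k$. Hence $\D=|\det h|^{n-1}\mathcal K(T)$. Integrating $|\det h|^{2n-1}\exp[-\frac12\Tr h^T(1+T^TT)h]$ over $h$ gives \eqref{Tdens}.

For the junction, the Cayley transform $A_O$ has density proportional to $\det(1+A_O)^{-(2n-1)}$, see \cite[Chapter~2]{ForBook}. Write
\[
A_O=\begin{pmatrix}A_1&T^T\\-T&A_2\end{pmatrix}.
\]
The density and \eqref{jj} are invariant under the group $U(n)$ of orthogonal matrices commuting with $J$. For $j=1,\dots,n-1$ in turn, consider the $2(n-j)$ entries $(A_1)_{ij},T_{ij}$ with $i>j$. The subgroup $U(n-j)$ rotates them so that only $T_{j+1,j}=b_j>0$ survives. It preserves the zeros created earlier and acts orthogonally on the other free entries. At the end $A_1=0$, the matrix $T$ is upper Hessenberg, and polar coordinates have produced the factor $\prod_jb_j^{2(n-j)-1}$.

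The Pfaffian in \eqref{jj} is now $\pm\det(T\cos\theta+\sin\theta)$, and $\det(1+A_O)=\det(M^2+A_2)$ with $M=(1+TT^T)^{1/2}$. The substitution $A_2\to MA_2M$ has Jacobian $(\det M)^{n-1}$. The integral over $A_2$ is therefore proportional to $(\det M)^{-(3n-1)}$.

Finally, reduce \eqref{Tdens} to Hessenberg form by real rotations fixing $e_1$. This produces $\prod_jb_j^{n-j-1}$, while $\mathcal K(T)=\prod_jb_j^{n-j}$. The two Hessenberg densities agree, which proves the first part of Theorem~\ref{thm:equiv}.

\section{Mean Density and Small Spacings}\label{sec:small}

\subsection{Mean Number of Crossings}

By Rice's formula \cite{AW}, the density of zeros of \eqref{cond}, given $w=w_n$, is $\pi^{-1}(1+|\dot w_\perp|^2/|w|^2)^{1/2}$. Here $\dot w_\perp$ is the part of $\dot w$ orthogonal to $w$. At $\theta=\theta_0$, Lemma~\ref{lem:rec} gives $|\dot w_\perp|/|w|=\rho/|\xi|$ with $\xi=\eta(\theta_0)/|w_{n-1}(\theta_0)|$. Under the weight, $|\xi|\sim\chi_3$ is independent of $\rho$. Thus $\xi^2/(\xi^2+\rho^2)$ has the Beta$(3/2,n-1)$ law, and
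\[
\bar N_n=\E\Big(1+\frac{\rho^2}{\xi^2}\Big)^{1/2}=\frac{\Gamma(n+1/2)}{\Gamma(3/2)\Gamma(n)} .
\]
This is \eqref{mean}. The case $n=1$ is trivial, so Theorem~\ref{thm:equiv} is proved.

\subsection{Linear Repulsion}

At a crossing we can rotate the pencil so that $A=0_2\oplus A'$. The two null vectors contribute $(\det A')^2$ to the Jacobian, and the position of the crossing contributes $|b|$, where $b=B_{12}$. Under the Palm measure $\PP^0$, the standard matrices $A'$ and $B$ are therefore weighted by $(\Pf A')^4$ and $|b|$. In particular, $b$ is independent of all other entries and has density $\frac12|b|e^{-b^2/2}$.

Let $H'$ be the lower right block of size $2n-2$ of the pencil. Let $c_1,c_2$ be the corresponding parts of the first two columns of $B$. The Schur complement formula gives
\begin{equation}\label{palm}
\frac{f_n(\theta)}{\Pf A'}=\sin\theta\,\big(b\,p_0(\theta)+\sin\theta\;p_1(\theta)\big),\qquad
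p_0=\frac{\Pf H'}{\Pf A'},\quad p_1=p_0\,c_1^TH'^{-1}c_2 .
\end{equation}
In fourth moments the weight $(\Pf A')^4$ cancels the denominator. Since the unweighted pencil $H'$ is stationary, $\E^0\dot p_0(\theta)^4$ and $\E^0\dot p_1(\theta)^4$ do not depend on $\theta$. We evaluate them at $\theta=0$.

The squared singular values $x_j$ of $A'$ form a Laguerre unitary ensemble of $n-1$ points, with weight $x^{\alpha}e^{-x/2}$ and $\alpha=3/2$. Its inverse moments are known \cite{CMOS},
\begin{equation}\label{invmom}
\E^0\sum_jx_j^{-1}=\frac{n-1}{2\alpha},\qquad \E^0\sum_jx_j^{-2}=\frac{(n-1)(n-1+\alpha)}{4\alpha(\alpha^2-1)} .
\end{equation}
Let $\mathsf e_k$ be the elementary symmetric polynomials in the $x_j^{-1}$. No variable occurs in $\mathsf e_k^2$ with a power above two. Hadamard's inequality for the correlation functions and \eqref{invmom} thus give $\E^0\mathsf e_k^2\le Cn^{2k}$ for $k=1,2$.

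Put $q=p_1(0)$. Given $A'$, the variables $\dot p_0(0)$, $q$ and $\dot p_1(0)$ are polynomials of degree at most three in Gaussian variables. Expanding as in \eqref{expand} and counting pairings, their second moments are $\mathsf e_1$, $2\mathsf e_1$ and $12\mathsf e_2$. For such polynomials the $L^4$ and $L^2$ norms are equivalent \cite[Chapter~5]{Janson}. With norms taken under $\PP^0$, we conclude that
\begin{equation}\label{L4}
\begin{gathered}
\E^0q^2=\tfrac23(n-1),\qquad \|q\|_4\le C\sqrt n,\\
\big\|\sup_{[0,\theta]}|p_0-1|\big\|_4\le C\sqrt n\,\theta,\qquad \big\|\sup_{[0,\theta]}|p_1-q|\big\|_4\le Cn\theta .
\end{gathered}
\end{equation}

Let $\sqrt n\,\theta\le1$. Outside an event of probability at most $Cn^2\theta^4$ we have $|p_0-1|\le\frac12$ on $[0,\theta]$. On that interval it then follows that
\[
|p_1/p_0-q|\le\Delta:=2\sup|p_1-q|+2|q|\sup|p_0-1|,\qquad \|\Delta\|_2\le Cn\theta .
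\]
By \eqref{palm}, there is a crossing in $(0,\theta]$ exactly when $-b$ is a value of $\sin\vartheta\,p_1(\vartheta)/p_0(\vartheta)$ for some $\vartheta\in(0,\theta]$. These values fill an interval whose ends lie within $\theta\Delta$ of $0$ and $q\sin\theta$. Integration over $b$ gives the conditional probability
\[
\tfrac14q^2\sin^2\theta+O\big(\theta^2|q|\Delta+\theta^2\Delta^2+\theta^4q^4\big).
\]
We average this using \eqref{L4}. By Cauchy--Schwarz the exceptional event contributes $O(n^2\theta^4)$. The result is
\[
F_n(\theta/\delta_n)=\frac{n-1}{6}\,\theta^2+O(n^{3/2}\theta^3).
\]
Since $\sqrt n\,\delta_n$ is bounded above and below, this proves \eqref{small}. For $\sqrt n\,\theta>1$ the estimate \eqref{small} is trivial.

\section{Large Spacings}\label{sec:large}

Throughout this section $n\ge n_0$.

\subsection{Upper Bound}

We prove more than is needed, namely that every pattern of parities is exponentially unlikely.

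\begin{proposition}\label{prop:upper}
Let $\theta_j=j/\sqrt n$ for $1\le j\le m$, where $m\le\pi\sqrt n/2$. For any prescribed signs, the probability that $f_n(\theta_1),\dots,f_n(\theta_m)$ have these signs is at most $3e^{-cm}$.
\end{proposition}

\begin{proof}
\emph{Step 1: a reference measure.} Put $\sigma_i(\theta)=\sin(\theta-\theta_i)$. We apply Lemma~\ref{lem:rec} at each $\theta_i$. Then $w_n$ has the law of $u_m$, where
\begin{equation}\label{ui}
u_0=w_{n-m},\qquad u_i=(\eta_i,\ \rho_i\sigma_iu_{i-1}),\qquad\eta_i=\gamma_i\cdot u_{i-1}.
\end{equation}
Here $\rho_i\sim\chi_{2(n-m+i)-2}$, and the product law is weighted by $\prod_j\eta_j(\theta_j)^2$.

Set $\xi_{ij}=\eta_i(\theta_j)/|u_{i-1}(\theta_j)|$, so that
\[
|u_i(\theta_j)|^2=|u_{i-1}(\theta_j)|^2\big(\rho_i^2\sigma_i(\theta_j)^2+\xi_{ij}^2\big).
\]
Up to a constant, the weight is the product of $\prod_j|u_0(\theta_j)|^2$, of $\prod_i\rho_i^{2(m-i)}$, and of
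\begin{equation}\label{W}
W=\prod_{i=1}^m\Big[\xi_{ii}^2\prod_{j>i}\Big(1+\frac{\xi_{ij}^2}{\rho_i^2\sigma_i(\theta_j)^2}\Big)\Big].
\end{equation}
Let $\QQ$ be the product law weighted by the first two factors only. Under $\QQ$ the variables $u_0,\rho_i,\gamma_i,g$ are independent, $\rho_i\sim\chi_{2n-2}$, and $\gamma_i,g$ are Gaussian pencils. We shall need no information on the law of $u_0$.

Given $u_{i-1}$, each $\xi_{ij}$ is standard normal under $\QQ$, and $\rho_i$ is independent of them. Also $n\sigma_i(\theta_j)^2\ge c(i-j)^2$. Apply Lemma~\ref{lem:row} with $b_j=1/(n\sigma_i(\theta_j)^2)$ to the brackets in \eqref{W}, starting from $i=m$. This gives $\E_\QQ W^2\le C^m$. On the other hand $\E_\QQ W\ge\E_\QQ\prod_i\xi_{ii}^2=1$. By Cauchy--Schwarz, the true law $\PP$ satisfies
\begin{equation}\label{PQ}
\PP(\mathcal E)\le C^m\,\QQ(\mathcal E)^{1/2}\qquad\text{for every event }\mathcal E .
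\end{equation}

\emph{Step 2: triangular structure.} Label by $i$ the coordinate created at step $i$ of \eqref{ui}. Because $\sigma_j(\theta_j)=0$, the vector $u_m(\theta_j)$ is supported on the coordinates $i\ge j$. It is almost surely a non-zero multiple of the vector with entries
\[
r_{jj}=1,\qquad r_{ij}=\frac1{\rho_i\sigma_i(\theta_j)}\sum_{l=j}^{i-1}\gamma_{il}(\theta_j)\,r_{lj}\quad(i>j).
\]
Up to a factor that does not depend on $g$, the value $f_n(\theta_j)$ is thus $\zeta_j=\sum_{i\ge j}g_i(\theta_j)r_{ij}$. As a function of $g$, the vector $\zeta$ is centred Gaussian. Given $g_{j+1},\dots,g_m$, which determine $\zeta_{j+1},\dots,\zeta_m$, the variance of $\zeta_j$ is one. The covariance matrix of $\zeta$ therefore has determinant at least one.

\emph{Step 3: a product moment.} Define, downwards from $l=m$,
\[
\Lambda_l=g_l+\sum_{i>l}\frac{\Lambda_i}{\rho_i\sigma_i}\,\gamma_{il},\qquad V_l=1+\sum_{i>l}\frac{\Lambda_i^2}{\rho_i^2\sigma_i^2}.
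\]
Then $\zeta_j=\Lambda_j(\theta_j)$, because both sides expand into the same sum over increasing sequences of indices starting at $j$.

Under $\QQ$, condition on $g_k$, $\rho_k$ and $(\gamma_{ik})_{i>k}$ for all $k>l$. Then $\xi'_{lj}=\Lambda_l(\theta_j)/V_l(\theta_j)^{1/2}$ is standard normal for $j\le l$, and $\rho_l$ is independent of these variables. At $\theta_j$ with $j<l$ we have $V_{l-1}=V_l\,(1+\xi_{lj}'^2/(\rho_l\sigma_l)^2)$. Hence
\[
\prod_j\zeta_j^2=\prod_{l=1}^m\Big[\xi_{ll}'^2\prod_{j<l}\Big(1+\frac{\xi_{lj}'^2}{\rho_l^2\sigma_l(\theta_j)^2}\Big)\Big].
\]
This is \eqref{W} with the order reversed, so Lemma~\ref{lem:row} gives $\E_\QQ\prod_j\zeta_j^2\le C^m$.

\emph{Step 4: conclusion.} Let $\E_g$ be the average over $g$. By Markov's inequality and \eqref{PQ}, there is an absolute constant $M$ such that $\PP(\E_g\prod_j\zeta_j^2>M^m)\le e^{-m}$. Under $\PP$ the pencil $g$ is still Gaussian and independent of the other variables. Once these are fixed, the prescribed signs confine $\zeta$ to a single orthant. Lemma~\ref{lem:orthant} completes the proof.
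\end{proof}

\subsection{Lower Bound}

\begin{proposition}\label{prop:lower}
Let $I$ be an interval of length $L/\sqrt n$ with $L\ge1$. Suppose that $|I|\le\pi/2$, or that $n$ is even and $I$ is a full period. Then $I$ contains no crossing with probability at least $e^{-CL}$.
\end{proposition}

We work in the chiral model of Proposition~\ref{prop:chiral}, and write $\PP_G,\E_G$ for the unweighted Gaussian law. The plan is to remove the real zeros in $I$ from a typical configuration and to insert complex pairs in their place.

\subsubsection{Splitting off zeros}

Let $X$ have size $r$, and put $f=\det X$ and $\psi=(|f|^2+|w|^2)^{1/2}$. A set $S$ of $d$ zeros that is closed under conjugation determines a unique pair of real deflating subspaces. In adapted orthonormal bases,
\begin{equation}\label{schur}
X=\begin{pmatrix}P&\Gamma\\0&X'\end{pmatrix},\qquad v=\begin{pmatrix}v_1\\v'\end{pmatrix},\qquad\det P(\theta)=\rho\prod_{z\in S}\sin(\theta-z).
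\end{equation}
Primes will refer to $(X',v')$. The Jacobian is the determinant of the Sylvester map $(\Xi_1,\Xi_2)\mapsto\Xi_1P-X'\Xi_2$, which is the resultant of $\det P$ and $f'$; compare \cite{EKS,FM}. For orthogonally invariant $\Psi\ge0$ this gives
\begin{equation}\label{deflate}
\E_G\sum_S\Psi(X,v;S)=\frac{\omega_r}{\omega_d\,\omega_{r-d}}\ \E_G\Big[|\rho|^{r-d}\prod_{z\in S}|f'(z)|\ \Psi(X,v;S)\Big],
\end{equation}
where $\omega_r=(2\pi)^{-r^2/2}\operatorname{vol}(O(r))^2$. On the right, $X$ and $v$ have the form \eqref{schur} with independent Gaussian blocks.

In this form,
\begin{equation}\label{wsplit}
w=\big(\adj(P)\eta,\ \det(P)w'\big),\qquad\eta=f'v_1-\Gamma w',\qquad\psi^2=|\det P|^2\psi'^2+|\adj(P)\eta|^2 .
\end{equation}
Given $(X',v')$, the components of $\eta(z)$ are independent centred Gaussians with second absolute moment $|f'|^2+\cosh(2\operatorname{Im}z)|w'|^2$. This is at least $\psi'(z)^2$, with equality for real $z$. Including $S$ among the evaluation points in \eqref{D}, we find $\D=|\rho|^{r-d}\,\Theta\,\D'$, where
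\begin{equation}\label{Theta}
\Theta=|\eta(x)|\quad\text{if }S=\{x\},\qquad
\Theta=\frac{\big|\det\big[\adj P(z)\eta(z),\overline{\adj P(z)\eta(z)}\,\big]\big|}{|\sinh(2\operatorname{Im}z)|}\quad\text{if }S=\{z,\bar z\}.
\end{equation}

We iterate \eqref{deflate} from size $n$ down to a \emph{core} of size $n-2k$, where $k\le C\sqrt n$. The core carries the functions $f_0,\psi_0$ and the weight $\D_0$. Put
\[
\Omega=|f_0|\,\psi_0,\qquad \ell(x)=\log(1+n\sin^2x),\qquad\beta_n=2^{n-1}(n-1)! .
\]
Both factors of $\Omega$ are norms of holomorphic vectors, so $\log\Omega$ is subharmonic. Also $\Omega(\bar z)=\Omega(z)$. Nothing else about the core will be used. We define a measure on cores by
\[
d\nu_k=\frac{\omega_n}{\omega_{n-2k}}\,\beta_n^{2k}\,n^{-2k^2}\,\frac{\D_0}{\E_G\D}\,d\PP_G .
\]
In the next two paragraphs, $\mathcal C$ is any event that depends only on the zeros of the core.

\subsubsection{Real zeros}

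For $d=1$ we have $P=\pm\rho\sin(\theta-x)$, with $\rho\sim\chi_2$ and $x$ uniform. Attach the zeros $x_1,\dots,x_{2k}$ to the core in this order. Write $x_{ij}=x_i-x_j$ and $\xi_{ij}=\eta_i(x_j)/\psi_{i-1}(x_j)$. By \eqref{deflate}--\eqref{Theta}, the accumulated weight is $\D_0$ times
\[
\prod_{i=1}^{2k}\Big[\rho_i^{2n-2}\,\Omega(x_i)\,|\xi_{ii}|\prod_{j>i}|\sin x_{ij}|\Big(\sin^2x_{ij}+\frac{\xi_{ij}^2}{\rho_i^2}\Big)^{1/2}\Big].
\]
The factor $\rho_i^{2n-2}$ has mean $\beta_n$ and turns $\chi_2$ into $\chi_{2n}$. With $b_{ij}=e^{-\ell(x_{ij})}$, the factor belonging to a pair $i<j$ is at most $n^{-1}e^{\ell(x_{ij})}(1+b_{ij}\xi_{ij}^2n/\rho_i^2)^{1/2}$. Given the earlier blocks, each $\xi_{ij}$ is standard normal, so Lemma~\ref{lem:row} applies bracket by bracket. Put
\[
\mu_i=\sum_{j=1}^{2k}e^{-3\ell(x_{ij})/4}\ge1,\qquad R(x)=\prod_j\Omega(x_j)\prod_{i<j}e^{\ell(x_{ij})}.
\]
Consider the tuples of distinct real zeros that lie in a set $\mathcal X\subset I^{2k}$ and whose removal leaves a core in $\mathcal C$. Their expected number is at most
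\begin{equation}\label{realbound}
\int_{\mathcal C}d\nu_k\int_{\mathcal X}e^{C\sum_i\mu_i^4}\,R(x)\prod_{j=1}^{2k}\sqrt n\,dx_j .
\end{equation}

\subsubsection{Complex pairs}

Now attach $k$ blocks $P_j$ with zeros $z_j,\bar z_j$. Appendix~\ref{app:block} provides a function $\bar\Theta(P)$ such that the average of $\Theta$ over $\Gamma$ and $v_1$ is at least $\bar\Theta(P)\psi'(z)^2$. It also shows that, for $z=x+iy$ with $0<y\le n^{-1/2}$,
\begin{equation}\label{block}
\E_G\big[|\rho|^{2n-4}\,\bar\Theta(P);\ z\in dx\,dy\big]\ge c\,\beta_n^2\,n^{-1/2}\,y\,dx\,dy .
\end{equation}

By \eqref{wsplit} we have $|f_{j-1}|\psi_{j-1}\ge\Omega\prod_{i<j}|\det P_i|^2$. The right side involves no off-diagonal blocks, so these can be averaged out one after another, beginning with the last. The total power of $|\rho_i|$ is $2(n-2k+2i-2)+4(k-i)=2n-4$, and \eqref{block} applies. Let $\Sigma$ be the $n^{-1/2}$-neighbourhood of $I$ in $\CC/\pi\Z$, and put
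\[
Q(z)=\prod_{j=1}^k\sqrt n\,|\operatorname{Im}z_j|\,\Omega(z_j)^2\prod_{i<j}\big|n\sin(z_i-z_j)\sin(z_i-\bar z_j)\big|^4 .
\]
Consider the sets of $k$ non-real conjugate pairs of zeros in $\Sigma$ whose removal leaves a core in $\mathcal C$. Their expected number is at least
\begin{equation}\label{cplxbound}
\frac{c^k}{k!}\int_{\mathcal C}d\nu_k\int_{\Sigma^k}Q(z)\prod_{j=1}^kn\,d^2z_j .
\end{equation}
The powers of $n$ in \eqref{realbound} and \eqref{cplxbound} agree with the one in $\nu_k$, because $-k(2k-1)-k=-2k(k-1)-2k=-2k^2$.

\subsubsection{Comparison of the two weights}

\begin{lemma}\label{lem:compare}
Let $x_1<\dots<x_{2k}$ lie in $I$ and satisfy $\sum_i\mu_i^4\le C_1L$. Then for every core, with $C$ depending only on $C_1$,
\[
R(x)\le\frac{e^{CL}}{k!}\int_{\Sigma^k}Q(z)\prod_{j=1}^kn\,d^2z_j .
\]
\end{lemma}

\begin{proof}
Let $U=\bigcup_j[x_{2j-1},x_{2j}]$. We have $\ell(0)=0$ and $\int_0^\pi|\ddot\ell|\le C\sqrt n$. Therefore
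\[
\Big|\sum_{i<j}(-1)^{i+j}\ell(x_{ij})\Big|=\frac12\Big|\int_U\int_U\ddot\ell(x-x')\,dx\,dx'\Big|\le CL .
\]
It follows that $R\le e^{CL}(R_{\rm odd}R_{\rm even})^{1/2}$, where
\[
R_{\rm odd}=\prod_{j\ \rm odd}\Omega(x_j)^2\prod_{i<j,\ \text{both odd}}e^{4\ell(x_{ij})}
\]
and $R_{\rm even}$ is defined likewise. Let $R_*$ be the larger of the two, and keep only its $k$ indices.

For these indices, choose $z_j$ independently and uniformly in the disc $D_j$ of radius $n^{-1/2}$ about $x_j$. By subharmonicity $\E\log\Omega(z_j)\ge\log\Omega(x_j)$, and clearly $\E\log(\sqrt n|\operatorname{Im}z_j|)\ge-C$. The mean of $\log|\sqrt n\sin(z_i-z_j)|$ is at least $\log|\sqrt n\sin x_{ij}|$, again by subharmonicity. It is also at least $-C$, since the logarithm is locally integrable. Together these two bounds give
\[
\E\log|\sqrt n\sin(z_i-z_j)|\ge\tfrac12\ell(x_{ij})-Ce^{-\ell(x_{ij})}.
\]
The same holds with $\bar z_j$ in place of $z_j$. All errors sum to at most $C\sum_i\mu_i\le CL$. Jensen's inequality now yields
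\[
\int_{\prod_jD_j}Q(z)\prod_jn\,d^2z_j\ge e^{-CL}R_* .
\]

Since $Q$ is symmetric, this also holds for each of the $k!$ permuted products of discs. A disc $D_j$ meets at most $C\mu_j$ of the discs. A point of $\Sigma^k$ therefore lies in at most $\prod_jC\mu_j\le e^{CL}$ of the permuted products. Summing over the permutations proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Expand $\sign\Pf A$ in Hermite polynomials, and let $h_l$ be its component of degree $l$. Mehler's formula gives
\[
\E[\sign f_n(0)\sign f_n(\theta)]=\sum_l\|h_l\|^2\cos^l\theta\ge0\qquad\text{for }0\le\theta\le\pi/2 .
\]
So the number of crossings in $I$ is even with probability at least $1/2$. For a full period and even $n$ it is always even.

Divide the period into equal cells of length comparable to $n^{-1/2}$. By Lemma~\ref{lem:count} and stationarity, the number of zeros within distance $n^{-1/2}$ of a cell has bounded moments of every order. Hence the number $\mathcal N$ of zeros in $\Sigma$ has mean at most $CL$. Form the $\mu_i$ from all crossings in $I$. Each $\mu_i$ is bounded by a sum of cell counts with the summable coefficients $C(1+\text{distance in cells})^{-3/2}$. The inequalities of Minkowski and H\"older then give $\E\sum_i\mu_i^4\le CL$.

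Let $\mathcal G_k$ be the event that $I$ contains exactly $2k$ crossings, that $\sum_i\mu_i^4\le C_1L$, and that $\mathcal N\le C_1L$. For a large absolute constant $C_1$, Markov's inequality gives
\begin{equation}\label{typical}
\sum_{0\le 2k\le C_1L}\PP(\mathcal G_k)\ge\frac14 .
\end{equation}

Let $\mathcal C$ be the event that the core has no real zero in $I$ and at most $C_1L$ zeros in $\Sigma$. For $k\ge1$ we bound $\PP(\mathcal G_k)$ by \eqref{realbound} and apply Lemma~\ref{lem:compare}. The remaining integral over ordered $x$ is at most $L^{2k}/(2k)!\le e^L$. By \eqref{cplxbound}, $\PP(\mathcal G_k)$ is then at most $e^{CL}$ times the expected number of sets of $k$ pairs in $\Sigma$ whose removal leaves a core in $\mathcal C$.

If such a set exists, then $I$ contains no crossing and $\mathcal N\le2C_1L$. There are then at most $2^{2C_1L}$ such sets. Hence
\[
\PP(\mathcal G_k)\le e^{CL}\,\PP(\text{no crossing in }I).
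\]
For $k=0$ this is trivial. Inserting it into \eqref{typical} completes the proof.
\end{proof}

\subsection{From Gaps to Spacings}

Propositions~\ref{prop:upper} and~\ref{prop:lower} give both bounds on $E_n(s)$ for $s\delta_n\le\pi/2$. They also give both bounds on the probability of no crossing at all. Since $1-F_n$ is non-increasing, \eqref{PK} implies $1-F_n(s)\le E_n(s-1)$ for $s\ge1$.

For the opposite bound put $s'=K(s+1)$. If $K$ is a large constant and $s'\delta_n\le\pi/2$, the bounds on $E_n$ give $E_n(s')\le E_n(s)/2$. Then \eqref{PK} yields $1-F_n(s)\ge E_n(s)/(2s')$. The condition on $s'$ holds for $s\le c\sqrt n$ and $n\ge n_0$. This proves Theorem~\ref{thm:WP}.

\section{Microscopic Limit}\label{sec:limit}

We now prove Theorem~\ref{thm:univ}.

\subsection{Convergence of the Pfaffian}

By invariance we may take $A_n=\bigoplus_ja_ji\tau_2$ and $B=B_n=U^T(\bigoplus_jb_ji\tau_2)U$, where $U$ is Haar distributed on $O(2n)$ and independent of $a,b$. We condition on $a,b$. By (i) we may assume $\sum_jb_j^2\le4n^2$.

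Changing the sign of one coordinate shows that the variables $\Pf B_S$ are orthogonal for different $S$. The principal minors of $B$ of order $2k$ all have the same law, and their sum is the $k$th elementary symmetric polynomial in the $b_j^2$. For $|S|=k$, Maclaurin's inequality gives
\[
\E(\Pf B_S)^2\le(4n)^k\binom nk\Big/\binom{2n}{2k}=\frac{(4n)^k(2k-1)!!}{(2n-1)(2n-3)\cdots(2n-2k+1)}\le(4e)^kk! .
\]
In the last step we used that the denominator is at least $((2n-1)!!)^{k/n}\ge(2n/e)^k$. Orthogonality and the final bound also hold for $G$.

Put $x_j=\varepsilon_n/a_j$ and $r=4e|z|^2$, and take $t=\varepsilon_nz$ in \eqref{expand}. The sum of the terms with $S\not\subset\{1,\dots,K\}$ has second moment at most
\begin{equation}\label{tail}
\sum_{S\not\subset\{1,\dots,K\}}|S|!\,r^{|S|}\prod_{j\in S}x_j^2\le r\sum_{j>K}x_j^2\int_0^\infty ue^{-u}\prod_l(1+urx_l^2)\,du .
\end{equation}
Let $x$ range over a compact subset of $\ell^2$ and $z$ over a disc. There is then a $K_0$ with $r\sum_{l>K_0}x_l^2\le1/2$, so the product is at most a fixed polynomial in $u$ times $e^{u/2}$. Hence \eqref{tail} tends to zero uniformly as $K\to\infty$. By Cauchy's formula, so does the mean square of the supremum over a smaller disc. Taking $x_j=1/\lambda_j$ shows that \eqref{Phi} converges.

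By (ii), it remains to show that the $2K\times2K$ corner of $B$ converges in law to that of $G$. The first $2K$ columns of $U$ can be written as $Z(Z^TZ)^{-1/2}$ with $Z$ standard, and $Z^TZ/(2n)\to1$. Let $Z_j^T$ be the rows of $Z$. Asymptotically the corner is
\[
\frac1{2n}\sum_jb_j\big(Z_{2j-1}Z_{2j}^T-Z_{2j}Z_{2j-1}^T\big).
\]
By (i) and Lindeberg's theorem, it converges to a standard antisymmetric matrix. This proves the convergence to $\Phi$.

For standard $A_n$, any finite number of the points $\sqrt{2n}\,a_j$ converge jointly. The bound on their density shows that the points beyond $y$ contribute at most $C/y$ to the mean of $\sum_jx_j^2$. This proves (ii) in that case.

\subsection{Convergence of the Real Zeros}

Let $u\not\equiv0$ and $v$ be entire functions. For all but countably many $b$, every multiple zero of $bu+v$ is a multiple zero of $u$. Indeed, at a multiple zero with $u\neq0$ the number $-b$ is a critical value of $v/u$. At a simple zero of $u$, the vanishing of the derivative determines $b$.

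Let $\Phi_k$ be the series \eqref{Phi} with the indices $1,\dots,k$ omitted. Then $\Phi=G_{12}\,z\Phi_1/\lambda_1+v$, where $\Phi_1$ and $v$ do not involve $G_{12}$, and $\Phi_1(0)=1$. So almost surely every multiple zero of $\Phi$ is a multiple zero of $\Phi_1$, and by induction of every $\Phi_k$. But \eqref{tail} shows that $\Phi_k\to1$ in probability, locally uniformly. Hence all zeros of $\Phi$ are simple. Hurwitz's theorem and the symmetry under complex conjugation now give the convergence of the real zeros.

Finally, apply this to \eqref{fn}, where $\tan\theta=\varepsilon_nz$ and $\delta_n/\varepsilon_n\to\sqrt{\pi^3/2}$. The limit process inherits stationarity. The functions $E_n$ converge pointwise to its gap probability $E$, measured in units of $\sqrt{\pi^3/2}$. They are convex by \eqref{PK}, so $F_n\to1+E'$ wherever $E$ is differentiable. Thus \eqref{small} and \eqref{large} pass to the limit. In particular $E'(0+)=-1$. By Korolyuk's theorem \cite{DVJ}, the density of a simple stationary process is $-E'(0+)$, so it equals one in these units. This completes the proof of Theorem~\ref{thm:univ}.

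\section{Conclusion}\label{sec:conc}

We have proved that the fermion parity switches in class D repel linearly at short distance and have exponential gap probabilities at long distance. Both statements hold uniformly in the matrix size for the GAOE pencil and for the Josephson junction in the circular real ensemble. They carry over to a limit process that does not depend on the perturbation. Together with the known results for class BDI, this establishes Wigner--Poisson statistics in both symmetry classes that have a $\Z_2$ invariant in dimension zero.

Several questions remain open. Our bounds concern the cumulative distribution, and we have not shown that $s^{-1}\log E(s)$ has a limit. We have not treated the second junction geometry of \cite{BEDPMW}, which is based on the circular unitary ensemble. It would also be interesting to form a pencil from two independent matrices of the transition ensemble \cite{AKMV}. We expect its slope at small spacings to interpolate between $\pi$ and $\pi^3/12$ when the chirality breaking is of order $n^{-1/2}$.

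\appendix

\section{Two Gaussian Estimates}

\begin{lemma}\label{lem:row}
Let $\xi_0,\dots,\xi_m$ each be standard normal, with arbitrary dependence. Let $\rho\sim\chi_k$ be independent of them, where $k\ge n+4m$. For $b_j\ge0$, $\mu=\sum_jb_j^{3/4}$ and $0<p\le2$,
\[
\E\Big[\xi_0^2\prod_{j=1}^m\Big(1+b_j\xi_j^2\frac n{\rho^2}\Big)\Big]^p\le e^{C(1+\mu^4)} .
\]
\end{lemma}

\begin{proof}
Each factor of the product is at most $\max(1,n/\rho^2)(1+b_j\xi_j^2)$, and
\[
\E\max(1,n/\rho^2)^{2m}\le1+\prod_{l=1}^{2m}\frac n{k-2l}\le2 .
\]
By Cauchy--Schwarz it remains to bound $\E\prod_j(1+b_j\xi_j^2)^4$. We use $\log(1+u)\le\frac43u^{3/4}$ and Jensen's inequality with the weights $b_j^{3/4}/\mu$. This gives the bound $\E\exp(\frac{16}3\mu|\xi_0|^{3/2})$. Young's inequality $\frac{16}3\mu|\xi_0|^{3/2}\le\xi_0^2/4+C\mu^4$ finishes the proof.
\end{proof}

The proof also gives the bound without $\xi_0^2$ and $n/\rho^2$. In Section~\ref{sec:large} we have $k\ge2n-2$ and $m\le C\sqrt n$, so the hypothesis holds for $n\ge n_0$.

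\begin{lemma}\label{lem:orthant}
Let $\zeta\in\R^m$ be centred Gaussian, with covariance determinant at least one and $\E\prod_j\zeta_j^2\le M^m$. Then each orthant has probability at most $e^{-m}+\exp(-m/(2e^5M))$.
\end{lemma}

\begin{proof}
It suffices to treat the positive orthant. Write $\zeta_j=r_j\cdot g$ with $g$ standard in $\R^m$. Among the unit vectors $h$ with all $r_j\cdot h\ge0$, choose one that maximises $\Pi=\prod_j(r_j\cdot h)$. Then $\Pi>0$, and the Lagrange condition reads $\sum_jr_j/(r_j\cdot h)=mh$. With the standard normal variable $Z=h\cdot g$ this gives $\sum_j\zeta_j/(r_j\cdot h)=mZ$.

The part of the orthant where $Z\le t$ is thus a simplex of volume $\Pi(mt)^m/m!$. The density of $\zeta$ is at most one. So the orthant has probability at most $\Pi(et)^m+e^{-t^2/2}$.

Given the part of $g$ orthogonal to $h$, the product $\prod_j\zeta_j$ is a polynomial in $Z$ of degree $m$ with leading coefficient $\Pi$. Its Hermite expansion shows that $M^m\ge m!\,\Pi^2$. Hence $\Pi\le(eM/m)^{m/2}$. The choice $t^2=m/(e^5M)$ gives the claim.
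\end{proof}

\section{The Weight of a Complex Pair}\label{app:block}

Here we derive \eqref{block}. A real $2\times2$ pencil with zeros $x\pm iy$, where $0\le x<\pi$ and $y>0$, has a unique representation
\[
P(\theta)=\big(\sin(\theta-x)-t\cos(\theta-x)\big)h,\qquad
t=\begin{pmatrix}t_1&t_2+t_3\\t_2-t_3&-t_1\end{pmatrix}.
\]
Here $\det t=t_3^2-t_1^2-t_2^2=\tanh^2y$ and $\rho=\det h/\cosh^2y$.

For fixed $x$ and unconstrained $t=-P(x)\dot P(x)^{-1}$, Lebesgue measure on pencils is $|\det h|^2dt\,dh$. Along a fixed pencil $dt/dx=-1-t^2$. Exchanging the coordinate $\Tr t$ for $x$ therefore gives
\[
dP=\text{const}\cdot(1-\det t)\,|\det h|^2\,dx\,dt_1dt_2dt_3\,dh .
\]

At $z=x+iy$ we have $\adj P(z)=\adj(h)M$, where $M=i\sinh y+t\cosh y$ has rank one. Writing $M=ab^T$, we find
\[
\big|\det[M\eta,\overline{M\eta}]\big|=|b^T\eta|^2\,|\det[a,\bar a]| .
\]
The two components of $\eta$ are independent, centred and equal in law. The mean of this expression is thus
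\[
\E|\eta_1(z)|^2\sum_{i=1}^2\big|\det[Me_i,\bar Me_i]\big|=\E|\eta_1(z)|^2\,\sinh(2y)\,\big(|t_2-t_3|+|t_2+t_3|\big).
\]
Since $|t_3|>|t_2|$, we can take $\bar\Theta(P)=2|t_3\det h|$.

For a standard $2\times2$ matrix, the absolute determinant is exponentially distributed with mean one. Hence
\[
\int|\det h|^{2n-1}e^{-\frac12\Tr h^T(1+t^Tt)h}\,dh=(2\pi)^2\,(2n-1)!\,\det(1+t^Tt)^{-(2n+1)/2}.
\]
At fixed $t_1,t_2$ we have $2|t_3|\,dt_3=d(\tanh^2y)$. We restrict the integration to $t_1^2+t_2^2\le1/n$. For $y\le n^{-1/2}$, the powers of $\cosh y$ and of $\det(1+t^Tt)$ are then bounded below by a constant. So the left side of \eqref{block} is at least $c\,(2n-1)!\,n^{-1}y\,dx\,dy$. Finally, $(2n-1)!=\bar N_n\beta_n^2\ge c\sqrt n\,\beta_n^2$.

\section{Number of Zeros in a Microscopic Disc}

\begin{lemma}\label{lem:count}
Let $\mathcal N_0$ be the number of zeros of $f_n$ in $|z|\le2/\sqrt n$. Every moment of $\mathcal N_0$ is bounded uniformly in $n\ge n_0$.
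\end{lemma}

\begin{proof}
By Jensen's formula, $e^{2\mathcal N_0}$ is at most the average of $|f_n(z)/f_n(0)|^2$ over the circle $|z|=2e/\sqrt n$. Put $y_j=\sqrt n\,a_j$ and let $\xi$ be standard normal. On this circle, \eqref{expand} and $\E(\Pf B_S)^2=\E\xi^{2|S|}$ give
\begin{align*}
\E\big[|f_n(z)/f_n(0)|^2\,\big|\,A\big]&=|\cos z|^{2n}\,\E_\xi\prod_j\Big(1+\frac{|\tan z|^2\xi^2}{a_j^2}\Big)\\
&\le C\prod_j(1+y_j^{-2})\ \E_\xi\prod_j\Big(1+\frac{C\xi^2}{1+y_j^2}\Big).
\end{align*}
Lemma~\ref{lem:row} then yields $\E[e^{2\mathcal N_0}|A]\le e^Y$, where
\[
Y=C+\sum_j\log(1+y_j^{-2})+C\Big(\sum_j(1+y_j^2)^{-3/4}\Big)^4 .
\]
The $k$-point functions of the $y_j$ are at most $C^k$, and both test functions lie in $L^p(0,\infty)$ for all $1\le p<\infty$. So all moments of $Y$ are bounded. Since $\E e^{2\mathcal N_0-Y}\le1$, the same holds for $\mathcal N_0$.
\end{proof}

\end{document}
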